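\documentclass{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{assum}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\jj}{\mathrm j}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\vs}{v^\star}
\newcommand{\rs}{\rho^\star}

\title{Almost global power sharing in lossy microgrids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a distributed controller that regulates frequency and voltage and shares both active and reactive power exactly in an islanded microgrid, from almost every initial condition. The network may be meshed, its lines may have arbitrary and unequal $R/X$ ratios, and its impedance loads are unknown. The inverters need no common phase reference. We require that the objectives can be met within the ratings and the voltage tolerance, and that a spectral measure of grid strength, akin to the short-circuit ratio, reaches a constant independent of the size of the network. This constant is $6$ for a tolerance of $5\%$ and $9$ for a tolerance of $10\%$. The proof rests on a storage function of Bregman type that is centred on a complex line of voltage profiles instead of an equilibrium. At low gain the result persists under line dynamics. We also find the exact threshold for tight tolerances: any strength above $2$ suffices, while below $2$ no network-independent controller, even a centralized one, solves the problem.
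\end{abstract}

\section{Introduction}
A microgrid that is disconnected from the main grid has to be held together by its inverters. They must settle on the nominal frequency, keep the voltages close to nominal, and divide an unknown load, active and reactive, in proportion to their ratings. The usual means are droop control \cite{chandorkar} and consensus-based secondary control \cite{spdb,dapi,nasirian}.

Proving that such a scheme works is hard for three reasons. Angles and voltage magnitudes are coupled. Lines with unequal $R/X$ ratios destroy the gradient structure of the power flow, and lossy systems have no energy function in general \cite{chiang}. Finally, meshed networks can sustain spurious stable states with circulating flows \cite{korsak}. The paper \cite{spdb} ends by asking for a control strategy that provably works for general interconnections and line conditions. De Persis and Monshizadeh \cite{dm} single out the systematic design of controllers for frequency regulation, voltage regulation and power sharing as the main obstacle in the area.

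The available guarantees for power sharing are local or regional. Frequency and voltage are analysed separately in \cite{spdb,schiffer}. The Bregman storage functions of \cite{dm} handle the coupled model, and give local convergence for lossless or homogeneous networks under a condition on a Hessian. Lossy meshed networks are treated in \cite{chang}, inside a prescribed region of voltages and angles. More recent studies use singular perturbations \cite{abdolmaleki}, construct invariant sets for a decoupled power flow \cite{khatana}, or combine steady-state analysis with simulations \cite{gada}.

Almost global results exist for a primary controller, the dispatchable virtual oscillator (dVOC). They were obtained in \cite{colombino,gross} for a uniform $R/X$ ratio and setpoints that solve the power flow equations. In \cite{he} they were extended to nonuniform networks, with a drooped frequency and with voltage setpoints matched to an eigenvector that depends on the network. These results do not provide power sharing under an unknown load. Secondary frequency and voltage loops for dVOC are proposed and simulated in \cite{roberts}.

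{\it Main contribution.} We solve the full problem, almost globally, for sufficiently strong networks of arbitrary topology and arbitrary $R/X$ ratios. To our knowledge this is the first such result. If the objectives can be met at all within the ratings and the voltage tolerance, our controller meets them from almost every initial condition (Theorem~\ref{t:main}). No bound is imposed on the phase angles or on the distribution of the load, and the required strength does not grow with the number of inverters. The conclusion survives line dynamics at low gain (Theorem~\ref{t:lines}). For tight voltage tolerances we determine the critical strength over all controllers, and it equals $2$ (Theorem~\ref{t:sharp}).

Several ingredients come from earlier work. The primary law has the form of dVOC, and measuring the distance from a complex line of voltages is an idea of \cite{colombino,gross,he}. The load estimator is a distributed averaging integrator as in \cite{spdb,dapi}. The use of Bregman functions, with one term for each control loop, follows \cite{dm}. The new element is the sharing loop. It keeps the complex line invariant, and by the identity \eqref{identity} it satisfies a dissipation inequality at every state and for all communication gains. Losses then cause no difficulty, because the network enters only through the Hermitian part of its rotated admittance matrix and a sector bound.

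We model loads as impedances and communication as ideal. Constant power loads, current limits and clock drifts are not covered.

Section~\ref{s:model} introduces the model and the objectives. Section~\ref{s:design} constructs the controller and the storage function. Section~\ref{s:global} deals with boundedness and with voltage collapse. The convergence theorem is in Section~\ref{s:main}, together with line dynamics (Subsection~\ref{s:lines}) and the sharp threshold (Subsection~\ref{s:sharp}). Section~\ref{s:concl} concludes. All lemmas are proved in the Appendix.

\section{Microgrid model and admissible synchronous solutions}\label{s:model}
Consider a balanced network with $n\ge2$ inverters, each acting as a controlled voltage source. We use per-unit quantities. The ratings $k_i>0$ add up to one, and the nominal voltage is one. In a frame rotating at the nominal frequency, inverter $i$ has voltage $v_i=V_ie^{\jj\theta_i}$, current $I_i$ and power $P_i+\jj Q_i=v_i\overline{I_i}$. After Kron reduction \cite{kron}, lines and loads are described by $I=Yv$.

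We write $[a]$ for the diagonal matrix of a vector $a$ and set $K=[k]$. Scalar functions act on vectors entrywise. Unless stated otherwise, norms and orthogonality in $\C^n$ refer to
\[
\ip{a}{a'}=\textstyle\sum_i k_i\overline{a_i}\,a'_i,\qquad \|a\|^2=\ip aa .
\]
For a fixed angle $\phi$, define
\[
A=e^{\jj\phi}K^{-1}Y,\qquad H(a)=\re\ip{a}{Aa},
\]
and the rotated power per unit of rating
\begin{equation}\label{s}
s_i=e^{\jj\phi}(P_i-\jj Q_i)/k_i=\overline{v_i}\,(Av)_i .
\end{equation}
Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of the self-adjoint part of $A$. We call $\lambda_1+\lambda_2$ the {\em strength} of the network.

\begin{assum}\label{a:net}
For all $a\ne0$ we have $H(a)>0$ and $|\im\ip a{Aa}|\le H(a)$. Moreover, $\lambda_1+\lambda_2\ge\lambda$ and $\lambda_n\le\Gamma$ for given constants $\lambda>1$ and $\Gamma$.
\end{assum}

Besides $\phi$, the bounds $\lambda$ and $\Gamma$ are all that the design uses about the network.

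\begin{rem}{\bf (Lines and loads)}
With $\phi=\pi/4$, the first part of Assumption~\ref{a:net} holds for every connected network of resistive-inductive lines and loads that has at least one load. Indeed, $\ip a{Aa}$ is the sum over all branches of the rotated admittance times the squared modulus of the branch voltage, and each rotated admittance has its argument in $[-\pi/4,\pi/4]$. Loads may sit at any bus.
\end{rem}

\begin{rem}{\bf (Grid strength)}
The strength is an islanded counterpart of the generalized short-circuit ratio \cite{gscr}. In the setting of the previous remark, let $L$ be the Kron-reduced Laplacian whose weights are the moduli of the line admittances. By the Dirichlet principle, the strength is at least $1/\sqrt2$ times the second smallest eigenvalue of $K^{-1}L$. For example, it exceeds $6$ if each inverter is tied to a common bus by an impedance of at most $0.117$ per unit on its own rating.
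\end{rem}

\noindent{\it Synchronous solutions.} A constant vector $v$ represents operation at the nominal frequency. By \eqref{s}, both active and reactive power are shared proportionally if and only if all $s_i$ coincide.

\begin{definition}\label{d:adm}
Let $0\le\eps_0<1/4$. A constant vector $\vs$ with nonzero entries is an {\em admissible synchronous solution} if, with $\rs_i=|\vs_i|^{-2}$,
\begin{enumerate}
\item $s_i=\sigma$ for all $i$ and some $\sigma\in\C$ (power sharing);
\item $\sum_ik_i\rs_i=1$ (voltage regulation);
\item $|\sigma|<1$ and $|\rs_i-1|\le\eps_0$ for all $i$ (ratings and voltage tolerance).
\end{enumerate}
\end{definition}

The second item asks that the weighted harmonic mean of the $V_i^2$ be nominal. It only fixes the scale of $\vs$, since the first item is invariant under scaling.

\begin{assum}\label{a:feas}
An admissible synchronous solution exists.
\end{assum}

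This says only that the problem is solvable. Neither $\vs$ nor $\sigma$ is known to the controller. Note that
\begin{equation}\label{ss}
A\vs=\sigma[\rs]\vs,\qquad H(\vs)=\re\sigma\in(0,1).
\end{equation}

\begin{lem}\label{l:basic}
Under Assumptions~\ref{a:net} and~\ref{a:feas}:
\begin{enumerate}
\item $|\ip a{Aa'}|\le\sqrt{2H(a)H(a')}$ for all $a,a'$;
\item $\|[\rs]\vs\|=\ip{\vs}{[\rs]\vs}=1$ and $\|\vs\|\ge1$;
\item if $x\perp\vs$, then $H(x)\ge(\lambda-1)\|x\|^2$ and $|\ip x{[\rs]\vs}|\le\eps_0\|x\|$.
\end{enumerate}
\end{lem}

\section{Design of the controller and of the storage function}\label{s:design}

\subsection{The controller}
Inverter $i$ keeps a real state $\rho_i$, which learns $V_i^{-2}$, and a complex state $\xi_i$, which learns $\sigma$. Let $\Pi$ be the projection of $\C$ onto the half-disc $\mathcal P=\{p:|p|\le1,\ \re p\ge0\}$, and set
\[
y_i=\rho_i|v_i|^2,\qquad p_i=\Pi(\xi_i).
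\]
The controller is
\begin{subequations}\label{ctrl}
\begin{align}
\dot v&=-e^{\jj\phi}K^{-1}I+[p][\rho]v+[h(y)]v,\label{cv}\\
K\dot\rho&=-L_\rho\,\big(y+b(\rho)\big),\label{crho}\\
\dot\xi&=-K^{-1}L_\xi\,\xi+\gamma\,\big(s-[y]\xi\big).\label{cxi}
\end{align}
\end{subequations}
Here $\gamma>0$, and $L_\rho$, $L_\xi$ are weighted Laplacians of connected undirected communication graphs. We denote by $r$ the largest effective resistance between two nodes of the graph of $L_\xi$.

Fix $\eps\in(\eps_0,1/4]$. The barrier $b:(1-\eps,1+\eps)\to\R$ is locally Lipschitz and nondecreasing. It vanishes on $[1-\eps_0,1+\eps_0]$, and its primitive tends to $+\infty$ at both endpoints. The function $h:[0,\infty)\to\R$ is bounded and $C^1$, and
\begin{equation}\label{h}
\begin{gathered}
h(0)=\alpha,\qquad h(1)=0,\qquad h(\infty)<-(1+\eps),\\
h'(y)<0,\qquad -y\,h'(y)\le\kappa .
\end{gathered}
\end{equation}
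Such functions exist for all $\alpha,\kappa>0$, because $\int dy/y$ diverges at $0$ and at $\infty$. By \eqref{h} there are $\nu,R>0$ such that
\begin{equation}\label{R}
\big(1+\eps+h(\varrho t)\big)\,t\le\nu\,(R^2/2-t)
\end{equation}
for all $t\ge0$ and $\varrho\ge1-\eps$.

Equation \eqref{crho} conserves $k^T\rho$. We give this quantity the value one, for instance by switching on with $\rho=\one$. The state space is
\[
\mathcal X=\C^n\times\{\rho\in(1-\eps,1+\eps)^n: k^T\rho=1\}\times\C^n,
\]
equipped with its Lebesgue measure. The target set is the circle of equilibria
\[
\mathcal O=\{(e^{\jj\vartheta}\vs,\rs,\sigma\one):\vartheta\in\R\}.
\]

\begin{rem}{\bf (Droop form and communication)}
For $\phi=\pi/2$, equation \eqref{cv} reads
\begin{align*}
\dot\theta_i&=(y_i\im p_i-P_i/k_i)/V_i^2,\\
\dot V_i/V_i&=(y_i\re p_i-Q_i/k_i)/V_i^2+h(y_i).
\end{align*}
This is a droop law with power setpoint $y_ip_i$. The transmitted signals $y_i+b(\rho_i)$ and $\xi_i$ are unchanged when an inverter rotates its own frame, so no common phase reference is needed.
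\end{rem}

\subsection{Distance from a line of voltage profiles}
We compare $v$ with its orthogonal projection $u$ onto the line $\C\vs$, and not with $\vs$ itself. Write
\[
v=u+x,\qquad u=c\,\vs,\qquad x\perp\vs,\qquad C=|c|^2 .
\]
The point of this choice is that $\rs_i|u_i|^2=C$ is the same at all nodes. Introduce also
\[
e=[\rho]v-[\rs]u,\quad \tilde p=p-\sigma\one,\quad g=[h(y)]v-h(C)u .
\]
By \eqref{ss}, equation \eqref{cv} with $I=Yv$ becomes
\begin{equation}\label{vdot}
\dot v=-Ax+[p]e+[\tilde p][\rs]u+h(C)u+g .
\end{equation}
Let $\Lambda=\lambda-1$ and $\mu=\sqrt{2\Lambda}$. Errors are measured by the vector $z=(X,E,T,Z,M)$, where
\begin{gather*}
X=\sqrt{H(x)/\Lambda},\qquad E=\|e\|,\qquad T=\|[\tilde p]v\|,\\
Z=R\max_{i,l}|p_i-p_l|,\qquad M=|c|\,|h(C)| .
\end{gather*}
For the rest of this section we assume $\|v\|\le R$. Lemma~\ref{l:basic} gives $|c|\le\|v\|$ and
\begin{equation}\label{X}
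\|x\|\le X,\quad |\ip{\vs}{Ax}|\le\mu X,\quad \|Ax\|\le\mu\sqrt\Gamma X .
\end{equation}
Splitting $\tilde p=\tilde p_1\one+(\tilde p-\tilde p_1\one)$, we get $|\tilde p_1||c|\le T+Z$, and then
\begin{equation}\label{pt}
\begin{aligned}
\|[\tilde p][\rs]u\|&\le T+2Z,\\
|\ip x{[\tilde p][\rs]u}|&\le X\big(\eps T+(1+\eps)Z\big).
\end{aligned}
\end{equation}

\begin{lem}\label{l:h}
Let $m_i=v_i$ if $y_i\le C$, and $m_i=u_i$ otherwise. Then
\begin{gather}
\re(\overline{x_i}g_i)\le\alpha|x_i|^2+\tfrac49\kappa|e_i|^2,\label{g1}\\
|h(y_i)-h(C)|\,|m_i|\le2\kappa(|x_i|+|e_i|),\label{g2}
\end{gather}
and $\|g\|\le\|h\|_\infty X+2\kappa(X+E)$.
\end{lem}

The first part of the storage function is $S_x=\frac12\|x\|^2$. Since $\dot S_x=\re\ip x{\dot v}$, relations \eqref{vdot}, \eqref{pt} and \eqref{g1} yield
\begin{equation}\label{Sx}
\begin{aligned}
\dot S_x\le{}&-(\Lambda-\alpha)X^2+XE+\tfrac49\kappa E^2\\
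&+\eps XT+(1+\eps)XZ .
\end{aligned}
\end{equation}

\subsection{The sharing loop}
Expanding both sides verifies the identity
\begin{multline}\label{identity}
|\rho_iv_i-\rs_iu_i|^2=\rho_i\rs_i|v_i-u_i|^2\\
+(\rho_i-\rs_i)\big(\rho_i|v_i|^2-\rs_i|u_i|^2\big).
\end{multline}
Its last factor is $y_i-C$, and the Laplacian in \eqref{crho} does not see the common value $C$. With $\tilde\rho=\rho-\rs$, define
\[
S_\rho=\tfrac12\,\tilde\rho^TKL_\rho^\dagger K\tilde\rho .
\]
This form is positive definite on the subspace $k^T\tilde\rho=0$, to which $\tilde\rho$ belongs. Therefore
\[
\dot S_\rho=-\ip{\tilde\rho}{y-C\one}-\ip{\tilde\rho}{b(\rho)} .
\]
The last inner product is nonnegative, since $b$ is monotone and $b(\rs)=0$. By \eqref{identity},
\begin{equation}\label{Srho}
\dot S_\rho\le(1+\eps)^2X^2-E^2 .
\end{equation}
Thus the loop has $L_2$-gain at most $1+\eps$ from $x$ to $e$. This holds for every $L_\rho$, for all phase angles, and for every amplitude $c(t)$.

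\subsection{The load estimator}
By \eqref{ss}, $\sigma$ is an interior point of $\mathcal P$. Let
\[
S_\xi=\tfrac12\textstyle\sum_ik_i\big(|\xi_i-\sigma|^2-\operatorname{dist}(\xi_i,\mathcal P)^2\big).
\]
The $i$th summand is, up to the factor $k_i$, the Bregman distance from $\sigma$ of the convex function $\max_{p\in\mathcal P}(\re(\overline p\,\xi_i)-|p|^2/2)$. Its gradient is $\tilde p_i$. It equals $|\xi_i-\sigma|^2/2$ near $\sigma$, so by convexity $S_\xi$ is nonnegative and radially unbounded.

Projections satisfy $\re\big(\overline{(\Pi a-\Pi a')}(a-a')\big)\ge|\Pi a-\Pi a'|^2$. Hence
\begin{gather*}
\re(\tilde p^{\mathsf H}L_\xi\xi)\ge p^{\mathsf H}L_\xi p\ge Z^2/(rR^2),\\
\re\ip{\tilde p}{[y](\xi-\sigma\one)}\ge(1-\eps)T^2\ge\tfrac34T^2 .
\end{gather*}
Moreover $s-\sigma y=[\overline v](Ax-\sigma e)$. It follows that
\[
\dot S_\xi/\gamma\le-\frac{Z^2}{\gamma rR^2}-\tfrac34T^2+TE+|\ip{[\tilde p]v}{Ax}| .
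\]
To bound the last term, write $[\tilde p]v=\tilde p_1u+\tilde p_1x+[\tilde p-\tilde p_1\one]v$. Using \eqref{X}, $|\tilde p_1|\le2$ and $|\ip x{Ax}|\le\sqrt2\Lambda X^2$, we obtain
\begin{equation}\label{Sxi}
\begin{aligned}
\dot S_\xi/\gamma\le{}&-\frac{Z^2}{\gamma rR^2}-\tfrac34T^2+TE+\mu XT\\
&+\sqrt2\mu^2X^2+\mu(1+\sqrt\Gamma)XZ .
\end{aligned}
\end{equation}

\subsection{The voltage level}
The last part is the Bregman function $S_c=-\int_1^Ch(t)\,dt\ge0$. We have $\dot S_c=-2h(C)\re(\overline c\,\dot c)$ and $\dot c=\ip{\vs}{\dot v}/\|\vs\|^2$. The term $h(C)u$ in \eqref{vdot} contributes $-2M^2$. The others are bounded by \eqref{X}, \eqref{pt} and Lemma~\ref{l:h}, which gives
\begin{equation}\label{Sc}
\dot S_c\le-2M^2+2M\big(c_0(X+E)+T+2Z\big),
\end{equation}
with $c_0=1+\mu+\|h\|_\infty+2\kappa$.

\subsection{Dissipativity of the closed loop}
We now add the four parts:
\begin{equation}\label{S}
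S=S_x+w_1S_\rho+\frac{w_2}{\gamma}S_\xi+w_3S_c ,
\end{equation}
with $w_3>0$ and
\[
w_1=\frac1{2(1+\eps)}+\frac\kappa2+\frac{2\eps}3,\qquad w_2=\frac{\eps}{1+\mu}.
\]
For later use we allow a current disturbance $\delta$, that is, $e^{\jj\phi}K^{-1}I=Av+\delta$ and $s=[\overline v](Av+\delta)$.

\begin{thm}\label{t:diss}
Let Assumptions~\ref{a:net} and~\ref{a:feas} hold, and suppose that
\begin{gather}
d:=\lambda-2-\alpha-\kappa-\eps(3+4\sqrt\lambda)>0,\label{C1}\\
\gamma<\frac{64\,d\,w_2}{rR^2(6+\sqrt\Gamma)^2}.\label{Cg}
\end{gather}
Then there are $w_3,c_1,c_2>0$ such that, at every state with $\|v\|\le R$,
\begin{equation}\label{diss}
\dot S\le-c_1|z|^2+c_2|z|\|\delta\|,\qquad \|\dot v\|\le c_2|z|+\|\delta\| .
\end{equation}
\end{thm}

\begin{proof}
Let first $\delta=0$, and let $S_0$ be the sum of the first three terms in \eqref{S}. Add \eqref{Sx}, \eqref{Srho} and \eqref{Sxi} with their weights. Put $J=E+(1+2\mu)X$. Since $\eps=w_2(1+\mu)$, the terms containing $T$ add up to
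\[
w_2\big(TJ-\tfrac34T^2\big)=\tfrac13w_2J^2-\tfrac34w_2\big(T-\tfrac23J\big)^2 .
\]
The Cauchy--Schwarz and Young inequalities give
\begin{gather*}
\tfrac13w_2J^2\le\tfrac23\eps\big(E^2+(1+2\mu)X^2\big),\\
XE\le\frac{1+\eps}2X^2+\frac{E^2}{2(1+\eps)} .
\end{gather*}
After these substitutions, the coefficient of $E^2$ is $-\kappa/18$. The coefficient of $X^2$ is
\[
-\Lambda+\alpha+\tfrac{1+\eps}2+w_1(1+\eps)^2+\tfrac23\eps(1+2\mu)+\sqrt2\mu^2w_2 .
\]
Use $(1+\eps)^2\le\frac{25}{16}$ and $\sqrt2\mu^2w_2\le2\eps\sqrt\Lambda$. The coefficient is then at most
\[
-\Lambda+1+\alpha+\tfrac{25}{32}\kappa+\eps\Big(\tfrac{65}{24}+\big(2+\tfrac{4\sqrt2}3\big)\sqrt\Lambda\Big)\le-d .
\]
The coefficient of $XZ$ is $1+\eps+w_2\mu(1+\sqrt\Gamma)\le(6+\sqrt\Gamma)/4$. Altogether,
\begin{align*}
\dot S_0\le{}&-dX^2+\frac{6+\sqrt\Gamma}4XZ-\frac{w_2}{\gamma rR^2}Z^2\\
&-\frac\kappa{18}E^2-\tfrac34w_2\big(T-\tfrac23J\big)^2 .
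\end{align*}
By \eqref{Cg} the first line is negative definite in $(X,Z)$. So the right-hand side is negative definite in $(X,E,T,Z)$. By \eqref{Sc},
\[
\dot S_c\le-M^2+\big(c_0(X+E)+T+2Z\big)^2 .
\]
Hence $\dot S\le-c_1|z|^2$ if $w_3$ is small enough.

A disturbance adds at most $X\|\delta\|$, $T\|\delta\|$ and $2M\|\delta\|$ to the right-hand sides of \eqref{Sx}, \eqref{Sxi} and \eqref{Sc}, respectively, and it leaves \eqref{Srho} unchanged. The bound on $\dot v$ follows from \eqref{vdot}, \eqref{X}, \eqref{pt} and Lemma~\ref{l:h}.
\end{proof}

\section{From dissipativity to almost global convergence}\label{s:global}
Two facts are still missing. Theorem~\ref{t:diss} applies only when $\|v\|\le R$, and the dissipation $|z|^2$ vanishes not only on $\mathcal O$ but also at collapsed states with $v=0$. In this section $\delta=0$.

\subsection{Boundedness}
\begin{lem}\label{l:bdd}
Under Assumption~\ref{a:net}, every solution of \eqref{ctrl} in $\mathcal X$ exists for all $t\ge0$ and satisfies $\limsup_{t\to\infty}\|v\|^2\le R^2/2$. Moreover, $\rho$ stays in a compact subset of $(1-\eps,1+\eps)^n$.
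\end{lem}

\subsection{Instability of the collapsed states}
The collapsed equilibria form a continuum, parametrized by $\rho$ and by the common value of the $\xi_i$. A single quadratic form shows that all of them are unstable.

\begin{lem}\label{l:cone}
Let Assumptions~\ref{a:net} and~\ref{a:feas} hold, and let $\beta>0$ satisfy
\begin{equation}\label{C2}
\beta\,(\lambda-2-\alpha-\eps)>3\eps\sqrt\lambda .
\end{equation}
There are a Hermitian form $\mathcal Q$ on $\C^n$ with $\mathcal Q(\vs)>0$ and a constant $c_3>0$ with the following property. If $\rho\in[1-\eps,1+\eps]^n$, and the scalar $p_0\in\mathcal P$ satisfies
\[
\alpha-1+(1-\eps)\re p_0\ge\beta,
\]
then $\dot{\mathcal Q}\ge c_3\|v\|^2$ along $\dot v=-Av+p_0[\rho]v+\alpha v$.
\end{lem}

If $\beta=\alpha-1>0$, every $p_0\in\mathcal P$ qualifies. A cone argument, of the kind used to construct stable manifolds, then gives the following.

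\begin{lem}\label{l:null}
Suppose that the hypotheses of Lemma~\ref{l:cone} hold with $\beta=\alpha-1$. Then the initial conditions in $\mathcal X$ for which $\xi$ is bounded, $v\to0$ and $Z\to0$ form a set of measure zero.
\end{lem}

\section{Frequency and voltage control with exact power sharing}\label{s:main}
We can now state the main result.

\begin{thm}\label{t:main}
Let Assumptions~\ref{a:net} and~\ref{a:feas} hold. Let the design parameters satisfy \eqref{C1}, \eqref{Cg}, and \eqref{C2} with $\beta=\alpha-1>0$. Then the following holds for the closed loop \eqref{ctrl} with $I=Yv$, whatever the weights in $L_\rho$.
\begin{enumerate}
\item The admissible synchronous solution is unique up to a rotation, and $\mathcal O$ is exponentially stable.
\item For almost every initial condition in $\mathcal X$, the solution converges exponentially to a point of $\mathcal O$. In particular, for all $i$ and $l$,
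\begin{gather*}
\dot\theta_i\to0,\qquad \textstyle\sum_ik_iV_i^{-2}\to1,\\
\frac{P_i}{k_i}-\frac{P_l}{k_l}\to0,\qquad \frac{Q_i}{k_i}-\frac{Q_l}{k_l}\to0 .
\end{gather*}
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{l:bdd}, every solution eventually stays in the region $\|v\|\le R$. There $\dot S\le-c_1|z|^2$. As $S_\xi$ is radially unbounded, $\xi$ is bounded, so the solution is precompact in $\mathcal X$. The function $|z|^2$ is integrable and uniformly continuous in time, and therefore $z\to0$.

Consider a state with $z=0$. From $X=0$ we get $v=c\vs$. From $M=0$ we get $c=0$ or $|c|=1$. If $|c|=1$, no entry of $v$ vanishes. Then $E=0$ gives $\rho=\rs$, and $T=0$ gives $p=\sigma\one$. The latter implies $\xi=\sigma\one$, because $\sigma$ is interior to $\mathcal P$. Thus $\{z=0\}$ is the union of $\mathcal O$ and $\{v=0,\ Z=0\}$.

The limit set of a solution is connected, so it lies in one of these two sets. By Lemma~\ref{l:null}, it lies in $\mathcal O$ for almost every initial condition. Any other admissible solution gives an equilibrium with $v\neq0$. That equilibrium must belong to $\mathcal O$, which proves uniqueness.

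Lemma~\ref{l:bdd}, applied to the equilibrium, gives $\|\vs\|<R$. So \eqref{diss} holds near $\mathcal O$. There, both $S$ and $|z|^2$ are bounded above and below by positive multiples of
\[
\|x\|^2+(C-1)^2+\|\tilde\rho\|^2+\|\xi-\sigma\one\|^2 .
\]
For $|z|^2$ this follows from $h'(1)<0$, $e=[\rho]x+[\tilde\rho]u$ and $p=\xi$. The displayed expression is in turn comparable to the squared distance from $\mathcal O$. Hence $\mathcal O$ is exponentially stable. Finally, $\|\dot v\|\le c_2|z|$ decays exponentially, so $v$ converges to a single point and $\dot\theta_i\to0$.
\end{proof}

\subsection{Two explicit tunings}
Take $h(y)=\alpha(1-y)/(1+y)$ with $\alpha>1+\eps$. Then \eqref{h} holds with $\kappa=\alpha/2$, and \eqref{R} holds with $\nu=\alpha-1-\eps$ and $R^2=4\alpha/((1-\eps)\nu)$.

\begin{cor}\label{c:num}
Consider a connected resistive-inductive network with at least one load, and let $\phi=\pi/4$. Suppose that power sharing and voltage regulation are achievable with $|\sigma|<1$, and that one of the following holds:
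\begin{enumerate}
\item they are achievable with all $V_i\in[0.95,1.05]$, and the strength is at least $6$;
\item they are achievable with all $V_i\in[0.9,1.1]$, and the strength is at least $9$.
\end{enumerate}
Choose $(\eps_0,\eps,\alpha,\lambda)=(0.11,\frac18,\frac32,6)$ in the first case and $(0.24,\frac14,2,9)$ in the second. If $\gamma$ satisfies \eqref{Cg}, the conclusions of Theorem~\ref{t:main} hold.
\end{cor}

\begin{proof}
The voltage bands give $|V_i^{-2}-1|\le\eps_0$. In the first case $d>0.15$, and \eqref{C2} reads $19/16>3\sqrt6/8$. In the second case $d=1/4$, and \eqref{C2} reads $19/4>9/4$.
\end{proof}

\begin{rem}{\bf (Gains)}
The bound \eqref{Cg} asks the integral action of the estimator to be slow compared with its averaging. It is conservative, and it depends on the communication graph through $r$. It can always be met by lowering $\gamma$, so it places no restriction on the electrical network.
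\end{rem}

\subsection{Line dynamics}\label{s:lines}
Now replace $I=Yv$ by the linear system
\begin{equation}\label{dyn}
\dot\psi=F\psi+F_1v,\qquad I=F_2\psi+F_3v,
\end{equation}
written in the rotating frame. We assume that $F$ is Hurwitz, and we let $Y=F_3-F_2F^{-1}F_1$. This covers resistive-inductive networks in which every branch has positive resistance. Multiply the right-hand sides of \eqref{ctrl} by a common gain $\eta>0$. For the static network this would only rescale time. The low-gain approach below follows \cite{gross}.

\begin{thm}\label{t:lines}
Under the hypotheses of Theorem~\ref{t:main}, there is $\eta^\star>0$ such that its conclusions hold for the closed loop with \eqref{dyn} whenever $0<\eta<\eta^\star$. The state space now includes $\psi$, and $\psi=-F^{-1}F_1v$ on $\mathcal O$.
\end{thm}

\begin{proof}
Use $\eta t$ as the time variable, and put $\zeta=\psi+F^{-1}F_1v$. The controller is then \eqref{ctrl} with the disturbance $\delta=e^{\jj\phi}K^{-1}F_2\zeta$, and
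\[
\dot\zeta=\eta^{-1}F\zeta+F^{-1}F_1\dot v .
\]
Let $U(\zeta)$ be the positive definite quadratic form whose derivative along $\dot\zeta=F\zeta$ is $-|\zeta|^2$. Below, $c_4$ denotes constants that do not depend on $\eta$. We have
\[
\dot U\le-|\zeta|^2/\eta+c_4|\zeta|\|\dot v\| .
\]

At every state $\|\dot v\|\le c_4(\|v\|+|\zeta|)$. Together with \eqref{R}, this gives for small $\eta$
\[
\tfrac d{dt}(\|v\|^2+U)\le\nu R^2-\tfrac32\nu(\|v\|^2+U).
\]
So $\|v\|\le R$ eventually, and the rest of Lemma~\ref{l:bdd} follows as before. Once $\|v\|\le R$, Theorem~\ref{t:diss} gives, for small $\eta$,
\begin{align*}
\dot S+\dot U&\le-c_1|z|^2+c_4|\zeta|(|z|+|\zeta|)-|\zeta|^2/\eta\\
&\le-\tfrac12c_1|z|^2-|\zeta|^2 .
\end{align*}
The proof of Theorem~\ref{t:main} now applies with $S+U$ in place of $S$, provided that Lemma~\ref{l:null} extends to solutions that also satisfy $\zeta\to0$.

In the proof of that lemma, add the condition $|\zeta|\le\tau$ to the definition of $\mathcal N$, include $\Delta\zeta$ in $\Delta$, and subtract $U(\Delta\zeta)$ from $\widehat{\mathcal Q}$. The derivative of the new form is at least
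\begin{multline*}
c_3\|\Delta v\|^2+|\Delta\zeta|^2/\eta\\
-c_4|\Delta\zeta|(\|\Delta v\|+|\Delta\zeta|)-O(\tau)\|\Delta\|^2,
\end{multline*}
where $c_4$ does not depend on $\ell$ or $\tau$. For small $\eta$ this is at least $\frac12c_3\|\Delta v\|^2-O(\tau)\|\Delta\|^2$, and the argument goes through unchanged.
\end{proof}

\subsection{The sharp threshold}\label{s:sharp}
As $\eps$ and $\kappa$ tend to zero, the conditions of Theorem~\ref{t:main} approach $\lambda>3$. One unit of strength is spent on the requirement $\alpha>1$, which lets the voltage build up from zero. It can be recovered by steering the setpoint towards $1$ at low voltage. In \eqref{cv}, replace $p_i$ by
\begin{equation}\label{phat}
\hat p_i=p_i+\chi(y_i)(1-p_i),\qquad \chi=\max\{h,0\}/\alpha .
\end{equation}
Note that $\hat p_i\in\mathcal P$ by convexity, and that $\hat p=p$ on $\mathcal O$.

For the converse we allow any controller $\dot{\mathsf x}=f(\mathsf x,I)$, $v=f_0(\mathsf x)$, with $f,f_0$ locally Lipschitz on an open subset of a Euclidean space. It may be centralized. We say that it {\em solves the problem} for a network $I=Yv$ if the closed loop has a compact, exponentially stable invariant set that attracts almost every initial condition, and on which $v$ satisfies items 1) and 2) of Definition~\ref{d:adm}.

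\begin{thm}\label{t:sharp}
\begin{enumerate}
\item For every $\lambda>2$ there are $\eps>0$ and a function $h$, depending only on $\lambda$, with the following property. Let $\eps_0<\eps$, and let $\gamma$ be below a positive bound that depends only on $\lambda$, $\Gamma$ and $r$. Then the controller \eqref{ctrl}, \eqref{phat} satisfies the conclusions of Theorem~\ref{t:main} on every network that obeys Assumptions~\ref{a:net} and~\ref{a:feas}.
\item Let $1<\lambda<2$ and $\eps_0\ge0$. No single controller solves the problem for all resistive-inductive networks that obey Assumptions~\ref{a:net} and~\ref{a:feas} with $n=2$, $k_1=k_2$, $\phi=\pi/4$ and $\Gamma=2$.
\end{enumerate}
\end{thm}

\begin{proof}
1) Inequalities \eqref{Srho} and \eqref{Sxi} do not involve \eqref{cv}, so they remain valid. Let $p^C=p+\chi(C)(\one-p)$ and $e'=[\hat p][\rho]v-[p^C][\rs]u$. Then
\[
e'_i=\begin{cases}p^C_ie_i+(\hat p_i-p_i^C)\rho_iv_i,&y_i\le C,\\
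\hat p_ie_i+(\hat p_i-p_i^C)\rs_iu_i,&y_i>C.\end{cases}
\]
We have $|\hat p_i-p_i^C|\le2|h(y_i)-h(C)|/\alpha$. So \eqref{g2} gives $\|e'\|\le E+5\kappa(X+E)/\alpha$. Equation \eqref{vdot} is replaced by
\begin{align*}
\dot v={}&-Ax+e'+(1-\chi(C))[\tilde p][\rs]u\\
&+\chi(C)(1-\sigma)[\rs]u+h(C)u+g .
\end{align*}
Since $\chi(C)|c|\le M/\alpha$, inequality \eqref{Sx} acquires the extra terms
\[
\frac{5\kappa}\alpha X(X+E)+\frac{2\eps}\alpha XM .
\]
The term $\chi(C)(1-\sigma)[\rs]u$ contributes
\[
-2h(C)\chi(C)\,C\,\re(1-\sigma)/\|\vs\|^2\le0
\]
to $\dot S_c$. Hence \eqref{Sc} holds with $c_0$ increased by $5\kappa/\alpha$.

Fix $\alpha\in(0,\lambda-2)$. In \eqref{S}, take $w_1=\frac12+\kappa$, $w_2=\eps$ and $w_3=\eps/2$. The four inequalities bound $\dot S$ by a quadratic form in $z$. For $Z=0$ this form is at most
\begin{multline*}
q_\kappa(X,E)-\eps\big(\tfrac34T^2-TM+M^2\big)\\
+O(\eps)\,(X+E)(X+E+T+M).
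\end{multline*}
Here the constant in $O(\eps)$ depends only on $\lambda$ and $h$, and
\begin{align*}
q_\kappa={}&-(\Lambda-\alpha-\tfrac12-\kappa)X^2+XE\\
&-(\tfrac12+\tfrac59\kappa)E^2+\tfrac{5\kappa}\alpha X(X+E).
\end{align*}
The form $q_0$ is negative definite, because $\Lambda-\alpha>1$. Fix $\kappa>0$ so small that $q_\kappa$ is negative definite too. Then fix $h$ satisfying \eqref{h} with $h(\infty)=-2$, and fix $R$ so that \eqref{R} holds for all $\eps\le1/4$.

The form $\frac34T^2-TM+M^2$ is positive definite. By Young's inequality, the bound for $Z=0$ is therefore negative definite for small $\eps$. Choose such an $\eps<\alpha$ for which \eqref{C2} also holds with $\beta=\alpha-\eps$. The coefficient of $Z^2$ is $-\eps/(\gamma rR^2)$, and no other coefficient depends on $\gamma$. So the full form is negative definite for small $\gamma$, and \eqref{diss} holds with $\delta=0$.

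Lemma~\ref{l:bdd} uses only $|\hat p_i|\le1$. Near $v=0$ we have $\hat p_i=1+O(|v_i|^2)$. The proof of Lemma~\ref{l:null} therefore applies with $p_0=1$, which Lemma~\ref{l:cone} allows for $\beta=\alpha-\eps$. The proof of Theorem~\ref{t:main} can now be repeated.

2) Join the two inverters by a line of admittance $-\jj B$, and place a load of conductance $G$ at the first one. With $\theta=\theta_2-\theta_1$,
\begin{gather*}
P_2=BV_1V_2\sin\theta,\qquad P_1=GV_1^2-P_2,\\
Q_i=BV_i^2-BV_1V_2\cos\theta .
\end{gather*}
Items 1) and 2) of Definition~\ref{d:adm} hold if and only if $V_1=V_2=1$ and $\sin\theta=G/(2B)$. For the solution with $\cos\theta\ge0$ we have $|\sigma|\le2\sqrt2B$. The strength is a trace and equals $\sqrt2(G+2B)$. Choose $B$ with $\lambda<4\sqrt2B<2$. Then both assumptions hold for $G=2B-\tau$, for all small $\tau\ge0$.

Suppose that one controller solves the problem for all these networks, and let $\mathcal O_\tau$ be the corresponding sets. On $\mathcal O_0$ we have $\re(\overline{v_1}v_2)=0$. On $\mathcal O_\tau$ we have
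\begin{equation}\label{sqrt}
|\re(\overline{v_1}v_2)|=\sqrt{1-G^2/(4B^2)}\ge\sqrt{\tau/(2B)} .
\end{equation}
By exponential stability, there is a time $t_0$ in which the flow for $\tau=0$ at least halves the distance from $\mathcal O_0$, in a neighbourhood of that set. By Gronwall's lemma, the flow for $\tau>0$ differs from this flow by $O(\tau)$ on $[0,t_0]$. Iterating, we see that every solution that starts within distance $\tau$ of $\mathcal O_0$ stays within distance $O(\tau)$ of it. Along such a solution $|\re(\overline{v_1}v_2)|=O(\tau)$. These initial conditions have positive measure, so one of them is attracted to $\mathcal O_\tau$. For small $\tau$ this contradicts \eqref{sqrt}.
\end{proof}

The first statement is asymptotic in the voltage tolerance. We do not claim that the constants $6$ and $9$ of Corollary~\ref{c:num} are optimal for their tolerances. The second statement shows that they cannot be lowered below $2$.

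\section{Conclusions}\label{s:concl}
Frequency regulation, voltage regulation and exact sharing of active and reactive power can be achieved together, from almost every initial condition, in meshed microgrids with heterogeneous lossy lines and unknown impedance loads. Besides feasibility, the network only needs to be strong enough, and for tight voltage tolerances the critical strength is $2$. What makes a global storage function possible is a controller that leaves a whole complex line of voltage profiles invariant.

Two questions remain open. One is the critical strength for a fixed voltage tolerance. The other concerns constant power loads and current limits, which break the scale invariance used here. The disturbance input in Theorem~\ref{t:diss} is a natural starting point for the latter.

\appendix
{\it Proof of Lemma~\ref{l:basic}.}
Write $A=A_1+\jj A_2$ with $A_1,A_2$ self-adjoint. Assumption~\ref{a:net} says that $A_1\succ0$ and that $A_1^{-1/2}A_2A_1^{-1/2}$ has norm at most one. Hence $A_1^{-1/2}AA_1^{-1/2}$ has norm at most $\sqrt2$, which is item 1).

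The equalities in item 2) follow from $\rs_i|\vs_i|^2=1$ and $k^T\rs=1$. The inequality then follows from Cauchy--Schwarz.

By Ky Fan's principle \cite{fan}, the values of $H$ at two orthonormal vectors add up to at least $\lambda_1+\lambda_2$. Since $H(\vs)/\|\vs\|^2\le1$, this gives the first part of item 3). For the second part, note that $1/\rs_i\le(2-\rs_i)/(1-\eps_0^2)$. Averaging gives $\|\vs\|^2\le1/(1-\eps_0^2)$. The component of $[\rs]\vs$ orthogonal to $\vs$ therefore has squared norm $1-\|\vs\|^{-2}\le\eps_0^2$.\hfill$\blacksquare$

\medskip
{\it Proof of Lemma~\ref{l:h}.}
We drop the index $i$. Write $h(y)-h(C)=-\varsigma\,(y-C)$, with $\varsigma\ge0$, and $\varsigma=0$ if $y=C$. By \eqref{h}, $\varsigma\min\{y,C\}\le\kappa$. Direct expansion gives
\begin{align*}
g&=h(y)x-\varsigma(y-C)u=h(C)x-\varsigma(y-C)v,\\
y-C&=\re(\overline ve)+\rs\re(\overline xu)=\re(\overline ue)+\rho\re(\overline xv).
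\end{align*}
If $y\le C$, use the first expression in each line, and put $t=\re(\overline xu)$. Then
\begin{align*}
\re(\overline xg)&=h(y)|x|^2-\varsigma\big(t\re(\overline ve)+\rs t^2\big)\\
&\le\alpha|x|^2+\frac{\varsigma\,y\,|e|^2}{4\rho\rs}.
\end{align*}
If $y>C$, the second expressions give the same bound with $C$ in place of $y$. As $\rho,\rs\ge3/4$, this proves \eqref{g1}.

If $\min\{y,C\}=0$, then $m=0$ and \eqref{g2} is trivial. Otherwise,
\[
|h(y)-h(C)|\le\kappa\Big|\ln\frac yC\Big|\le\frac{2\kappa|\sqrt y-\sqrt C|}{\sqrt{\min\{y,C\}}},
\]
while $|m|^2\le\min\{y,C\}/(1-\eps)$. Moreover,
\begin{align*}
|\sqrt y-\sqrt C|&\le|\sqrt\rho\,v-\sqrt{\rs}\,u|=\frac{|e+\sqrt{\rho\rs}\,x|}{\sqrt\rho+\sqrt{\rs}}\\
&\le\frac{|e|+(1+\eps)|x|}{2\sqrt{1-\eps}} .
\end{align*}
These bounds and $\eps\le1/4$ give \eqref{g2}. Finally, the two expressions for $g$ show that $|g|\le\|h\|_\infty|x|+|h(y)-h(C)||m|$, which gives the bound on $\|g\|$.\hfill$\blacksquare$

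\medskip
{\it Proof of Lemma~\ref{l:bdd}.}
The vector field is locally Lipschitz on $\mathcal X$. From $H\ge0$, $|p_i|\le1$ and \eqref{R},
\[
\tfrac12\tfrac d{dt}\|v\|^2\le\nu\,(R^2/2-\|v\|^2).
\]
So $v$ and $y$ are bounded on the interval of existence.

Let $W=\sum_ik_i\int_1^{\rho_i}b(t)\,dt$, and abbreviate $b=b(\rho)$. Then
\[
\dot W=-b^TL_\rho(y+b)\le-\tfrac12b^TL_\rho b+\tfrac12y^TL_\rho y .
\]
Since $k^T\rho=1$, the vector $b$ has a nonpositive entry and a nonnegative entry. By connectivity, $b^TL_\rho b$ is at least a positive multiple of $\max_ib_i^2$. Also $W\le\eps\max_i|b_i|$. Thus $\dot W<0$ whenever $W$ is large, so $W$ is bounded and $\rho$ stays in a compact set.

Equation \eqref{cxi} is affine in $\xi$ with bounded coefficients. Hence the solution exists for all $t\ge0$, and the bound on $\limsup\|v\|^2$ follows from the first display.\hfill$\blacksquare$

\medskip
{\it Proof of Lemma~\ref{l:cone}.}
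Let $\hat v=\vs/\|\vs\|$, and write $v=q\hat v+x$ with $x\perp\hat v$. We have $H(\hat v)\le1$ and $|\ip{\hat v}{[\rho]x}|=|\ip{\hat v}{[\rho-\one]x}|\le\eps X$. Lemma~\ref{l:basic} and \eqref{ss} give $|\ip{\hat v}{Ax}|\le\mu X$ and $|\ip x{A\hat v}|\le\eps X$. Consequently,
\begin{align*}
\tfrac12\tfrac d{dt}|q|^2&\ge\beta|q|^2-(\mu+\eps)|q|X,\\
\tfrac12\tfrac d{dt}\|x\|^2&\le-(\lambda-2-\alpha-\eps)X^2+2\eps|q|X .
\end{align*}
For $\mathcal Q(v)=\frac{2\eps}{\mu+\eps}|q|^2-\|x\|^2$ we obtain
\[
\tfrac12\dot{\mathcal Q}\ge\frac{2\eps\beta}{\mu+\eps}|q|^2-4\eps|q|X+(\lambda-2-\alpha-\eps)X^2 .
\]
This form is positive definite if $\beta(\lambda-2-\alpha-\eps)>2\eps(\mu+\eps)$. That inequality follows from \eqref{C2}, because $2(\mu+\eps)\le\sqrt{8(\lambda-1)}+\frac12\le3\sqrt\lambda$. Finally, $\|v\|^2\le|q|^2+X^2$.\hfill$\blacksquare$

\medskip
{\it Proof of Lemma~\ref{l:null}.}
Fix an integer $\ell$ and $\tau\in(0,1)$. Let $\mathcal N$ be the set of initial conditions whose solutions satisfy $\|v\|\le\tau$, $Z\le\tau$ and $\|\xi\|\le\ell$ for all $t\ge0$. This set is closed in $\mathcal X$. We show that it has measure zero if $\tau$ is small enough, depending on $\ell$. The constants in $O(\cdot)$ below may depend on $\ell$ but not on $\tau$.

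Let $\Delta=(\Delta v,\Delta\rho,\Delta\xi)$ be the difference of two solutions that start in $\mathcal N$. Let $\rho(t)$ and $p_0(t)=p_1(t)$ be taken from the first of them. Since $\Pi$ is Lipschitz and $h(y_i)=\alpha+O(\tau^2)$,
\[
\Delta\dot v=-A\Delta v+p_0[\rho]\Delta v+\alpha\Delta v+O(\tau\|\Delta\|).
\]
The differences of $y$, of $s$ and of $[y]\xi$ are all $O(\tau\|\Delta\|)$. As $b$ is monotone and $L_\xi\succeq0$, the time derivatives of $\Delta\rho^TKL_\rho^\dagger K\Delta\rho$ and of $\|\Delta\xi\|^2$ are at most $O(\tau)\|\Delta\|^2$. Define
\[
\widehat{\mathcal Q}=\mathcal Q(\Delta v)-\Delta\rho^TKL_\rho^\dagger K\Delta\rho-\|\Delta\xi\|^2 .
\]
By Lemma~\ref{l:cone},
\[
\tfrac d{dt}\widehat{\mathcal Q}\ge c_3\|\Delta v\|^2-O(\tau)\|\Delta\|^2 .
\]
Whenever $\widehat{\mathcal Q}>0$, both $\|\Delta\|^2$ and $\widehat{\mathcal Q}$ are $O(\|\Delta v\|^2)$. For small $\tau$, a positive initial value of $\widehat{\mathcal Q}$ therefore grows exponentially. This contradicts $\|\Delta v\|\le2\tau$. So $\widehat{\mathcal Q}\le0$ for any two points of $\mathcal N$. Since $\mathcal Q(\vs)>0$, each line parallel to $(\vs,0,0)$ meets $\mathcal N$ in at most one point. By Fubini's theorem, $\mathcal N$ has measure zero.

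A solution as in the statement belongs, at some integer time, to one of these countably many sets $\mathcal N$. The flow maps are injective and have locally Lipschitz inverses, so preimages of null sets are null. This completes the proof.\hfill$\blacksquare$

\end{document}
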